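\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\gr{{\mathfrak G}}
\newcommand\grt{{\widetilde{\mathfrak G}}}
\newcommand\Lie{{\mathcal L}}
\newcommand\F{{\mathbb F}}
\DeclareMathOperator\aut{Aut}
\DeclareMathOperator\stab{Stab}
\DeclareMathOperator\rank{rank}

\begin{document}
\title[A Short Proof of Finite Width]{A Short Proof that the Grigorchuk Group and its Overgroup have Finite Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bartholdi and Grigorchuk describing the lower central and dimension series of the Grigorchuk group and of its overgroup. It rests on one observation: in both groups the sections of the commutator subgroup form a subgroup of index two which, from the third term on, has the same lower central series as the whole group.

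The two groups are treated together, without commutator tables or machine computation. We also recover the fact that their profinite completions are counterexamples to a conjecture of Zel'manov.
\end{abstract}
\maketitle

\section{Introduction}
The aim of this note is to prove the main results of Bartholdi and Grigorchuk~\cite{BG} by a simpler method. These results concern the first Grigorchuk group $\gr$ of~\cite{Gr80} and a group $\grt$ containing it. They give the lower central and dimension series of both groups, show that both have finite width, and so refute the following conjecture, stated by Zel'manov in 1996 (see~\cite[\S1]{BG}).

\begin{conj}\label{conj}
Every just-infinite pro-$p$ group of finite width is solvable, or $p$-adic analytic, or commensurable with the Nottingham group or with a positive part of a loop group.
\end{conj}

For a group $G$, write $\gamma_n=\gamma_n(G)$ for its lower central series, and $D_n=\{g\in G\mid g-1\in\Delta^n\}$ for its dimension series, where $\Delta$ is the augmentation ideal of $\F_2[G]$. We use the following classical facts, due to Jennings and Lazard~\cite{Je,La}; see also~\cite{DDMS}. One has $[D_m,D_n]\le D_{m+n}$ and $D_n=[G,D_{n-1}]D_{\lceil n/2\rceil}^2$, and in a finite $2$-group the series reaches $1$. Commutation and squaring turn
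\[\Lie=\bigoplus_{n\ge1}D_n/D_{n+1}\]
into a restricted Lie algebra over $\F_2$. By the recursion, $\Lie$ is generated as a restricted algebra by its first component $\Lie_1$.

\begin{defn}\label{defn:fw}
A residually-$2$ group has \emph{finite $C$-width} if the orders of the factors $\gamma_n/\gamma_{n+1}$ are bounded, and \emph{finite $D$-width} if those of the factors $D_n/D_{n+1}$ are bounded.
\end{defn}

The lower central series of $\gr$ was first described by Rozhkov~\cite{Ro}. His argument was completed in~\cite{BG}, by means of uniserial permutation modules and a table of commutators for each group. Bartholdi~\cite{Ba} later recomputed the series of $\gr$ by a more general method.

The shortest proof known to us, and the closest to ours, is that of Bartholdi and Siegenthaler~\cite[Proposition~7.1]{BS}. They prove the recursion $\gamma_{2n-1}=\gamma_n\times\gamma_n$, with a companion formula for $\gamma_{2n}$, for a twisted version of $\gr$, and note that the proof applies to $\gr$. The substantial inclusion is $\gamma_n\times\gamma_n\le\gamma_{2n-1}$. They obtain it by an induction which feeds the formulas for earlier terms into a commutator computation with each generator, and which needs a separately verified initial case. Their proposition does not cover $\grt$ or the dimension series. More recently, related recursions were found for many GGS-groups~\cite{FGN}, and width bounds were derived from an effective congruence subgroup property~\cite{KT}.

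We take the form of the recursion, and its easy inclusion, from~\cite{BS}. What we believe to be new is the reason for the other inclusion. Let $G$ be $\gr$ or $\grt$, and let $P$ be the group formed by the first-level sections of $\gamma_2(G)$. Commutation with $\gamma_2(G)$ raises the degree by two, and acts on a section as commutation with $P$. Hence $1\times\gamma_n(P)\le\gamma_{2n-1}(G)$ for $n\ge2$, by a standard identity. On the other hand $G$ is an extension of $P$ by an involution inverting its generators, and a sign argument gives $\gamma_n(P)=\gamma_n(G)$ for $n\ge3$. The dimension series is then found by counting.

Section~\ref{sec:groups} defines the groups; none of their known properties is assumed. The lower central series is given in Theorem~\ref{thm:lcs} and the dimension series in Theorem~\ref{thm:dim}. Section~\ref{sec:other} extends both to \v Suni\'c's groups on the binary tree, and Theorem~\ref{thm:prof} disproves Conjecture~\ref{conj}.

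Actions are on the left, and $[g,h]=ghg^{-1}h^{-1}$.

\section{The Groups $\gr$ and $\grt$}\label{sec:groups}
Let $\Sigma^*$ be the rooted tree of words over $\Sigma=\{0,1\}$, and let $a$ be the automorphism that changes the first letter. We write $(g,h)$ for the automorphism acting as $g$ below the vertex $0$ and as $h$ below the vertex $1$, so that $a(g,h)a=(h,g)$. Products $H\times H'$ are understood in this sense, and $\stab_G(n)$ is the pointwise stabilizer of level $n$ in $G$. Define recursively
\begin{align*}
b&=(a,c),&c&=(a,d),&d&=(1,b),\\
\tilde b&=(a,\tilde c),&\tilde c&=(1,\tilde d),&\tilde d&=(1,\tilde b).
\end{align*}
By induction on the level, each row consists of commuting involutions, and $bcd=1$. We fix the following data, where $r$ is the rank of $B$:
\[\begin{array}{c|cccc}
G=\langle a,B\rangle&B&r&A&e\\ \hline
\gr\rule{0pt}{2.6ex}&\langle b,c,d\rangle&2&\langle b\rangle&d\\
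\grt&\langle\tilde b,\tilde c,\tilde d\rangle&3&\langle\tilde b,\tilde d\rangle&\tilde c
\end{array}\]
From now on $G$ is either of these groups, and $t=ae$. Note that $G\le(G\times G)\langle a\rangle$. Also $\stab_G(1)$ projects onto $G$ in each coordinate, so $G$ is transitive on every level.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item $B=A\times\langle e\rangle=\{(1,s),\,(a,es)\mid s\in A\}$, and $t^4=1$.
\item $G/\gamma_2$ is elementary abelian of rank $r+1$, and $\stab_G(r+1)\le\gamma_2$.
\end{enumerate}
\end{lem}
\begin{proof}
The description of $B$ restates the definitions. Since $e=(1,s)$ for some $s\in A$, the element $t^2=(s,s)$ is an involution.

Consider the signs of the permutations induced on levels $1,\dots,r+1$. The $i$-th element of the list $a,c,d$, respectively $a,\tilde b,\tilde d,\tilde c$, is odd on level $i$ and even on the other levels in this range. So the signs map $G$ onto $\{\pm1\}^{r+1}$. As $G$ is generated by $r+1$ involutions, the kernel is $\gamma_2$.
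\end{proof}

\section{The Lower Central Series}\label{sec:lcs}
Set
\[P=\langle t,A\rangle,\qquad P_n=\gamma_n(P),\qquad K=P_2.\]
The symbol $\gamma_n$ continues to mean $\gamma_n(G)$.

\begin{lem}\label{lem:P}
\begin{enumerate}
\item $P$ has index $2$ in $G$, and the elements outside $P$ act on $P/K$ by inversion.
\item For $n\ge2$, the factor $P_n/P_{n+1}$ is an elementary abelian $2$-group centralized by $G$.
\item $\gamma_2=\langle t^2\rangle K$, and $\gamma_n=P_n$ for all $n\ge3$.
\end{enumerate}
\end{lem}
\begin{proof}
Conjugation by $e$ inverts $t$ and every element of $A$. So $e$ normalizes $P$ and inverts $P/K$, and $G=P\langle e\rangle$. Since $P$ has $r$ generators, $P\ne G$. This proves~(1).

The factor $P_n/P_{n+1}$ is generated by the $n$-fold commutators in $t$ and elements of $A$, and these are multilinear in their entries. For $n\ge2$ a non-trivial one has an entry in $A$, so the factor has exponent at most $2$. The element $e$ acts on it by $(-1)^n$, that is, trivially. This proves~(2).

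By~(1), $\gamma_2/K$ is the group of squares of $P/K$, so $\gamma_2=\langle t^2\rangle K$. The element $t^2$ commutes with $t$, and with $e$ because $t^4=1$. For $s\in A$ we have $[t^2,s]\equiv[t,s]^2\equiv1$ modulo $P_3$. Together with~(2) this shows that $\gamma_2$ is central modulo $P_3$, so $\gamma_3=P_3$. Finally $[P_n,G]=P_{n+1}$ for $n\ge2$ by~(2), and~(3) follows.
\end{proof}

Define $z=(t^2,t^2)$ and, for $n\ge1$, the subgroups
\[U_{2n-1}=P_n\times P_n,\qquad U_{2n}=\{(u,v)\in P_n\times P_n\mid uv\in P_{n+1}\}\]
of $\aut(\Sigma^*)$. For $s\in A$ we have
\begin{equation}\label{eq:comm}
[a,(1,s)]=(s,s),\qquad[a,(a,es)]=\big((ts)^{-1},ts\big).
\end{equation}
Thus the commutators $[a,g]$ with $g\in B$ are the pairs $(u^{-1},u)$ with $u\in A\cup tA$, and these $u$ generate $P$.

\begin{lem}\label{lem:lower}
$U_k\le\gamma_k$ for all $k\ge3$.
\end{lem}
\begin{proof}
By~\eqref{eq:comm}, for every $u\in P$ there is an element $(v,u)$ in $\gamma_2$. Since $[(1,h),(v,u)]=(1,[h,u])$, we have for any subgroup $H$
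\[1\times H\le\gamma_k\quad\Longrightarrow\quad1\times[H,P]\le\gamma_{k+2}.\]
Now $1\times A\le\gamma_1$, and $[A,P]=P_2$ because $P=\langle t,A\rangle$. So $1\times P_n\le\gamma_{2n-1}$ for all $n\ge2$, and conjugation by $a$ gives $U_{2n-1}\le\gamma_{2n-1}$. The group $U_{2n}$ is generated by $U_{2n+1}$ and the elements $(u,u^{-1})=[a,(1,u)]$ with $u\in P_n$, so it lies in $\gamma_{2n}$.
\end{proof}

\begin{prop}\label{prop:rec}
We have $\gamma_2=U_2$, $\gamma_3=\langle z\rangle U_3$, and $\gamma_k=U_k$ for all $k\ge4$. In particular $\gamma_{2n-1}=\gamma_n\times\gamma_n$ for $n\ge3$.
\end{prop}
\begin{proof}
The second coordinate identifies $U_2/U_3$ with $P/K$. By Lemma~\ref{lem:P}(1), the generators $(1,s)$ of $G$ centralize this group, while $a$ and the $(a,es)$ invert it. Thus $U_2$ is normalized by $G$. It is generated by $U_3\le\gamma_3$ and the commutators~\eqref{eq:comm}, whose normal closure is $\gamma_2$. Hence $U_2=\gamma_2$. Moreover $\gamma_3/U_3$ is the group of squares of $U_2/U_3$. This gives $\gamma_3=\langle z\rangle U_3$, and shows that
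\begin{equation}\label{eq:deg2}
\text{the second coordinate induces an isomorphism }\gamma_2/\gamma_3\cong P/\gamma_2.
\end{equation}

For $n\ge2$, the group $U_{2n-1}/U_{2n+1}$ is a sum of two copies of $P_n/P_{n+1}$. By Lemma~\ref{lem:P}(2), $B$ acts trivially on it and $U_{2n}/U_{2n+1}$ is the diagonal; and $a$ exchanges the summands. So $[U_k,G]\le U_{k+1}$ for $k\ge3$, as in~\cite[Lemma~7.2]{BS}. Also $z$ is central modulo $U_5$, because $t^2$ is central modulo $P_3$. Hence $\gamma_k\le U_k$ for all $k\ge4$, and Lemma~\ref{lem:lower} gives equality.
\end{proof}

For $n\ge3$ it follows that $\gamma_{2n-1}/\gamma_{2n}$ and $\gamma_{2n}/\gamma_{2n+1}$ are both isomorphic to $\gamma_n/\gamma_{n+1}$. This already proves that $G$ has finite $C$-width. To obtain the exact ranks we write down bases.

Put $x=[a,b]$ in $\gr$, and $x=[a,\tilde b]$, $y=[a,\tilde d]$ in $\grt$. \emph{When $G=\gr$, every occurrence of $y$ or $y_n$ is to be omitted.} As $[t,s]=[a,s]$ for $s\in A$, the group $K$ is the normal closure of $x,y$, and these $r-1$ elements generate $K/P_3$. Adapting a notation of~\cite{Ba}, define for $g\in K$
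\[g_2=g,\qquad g_{2n-1}=(g_n,1),\qquad g_{2n}=(g_n,g_n)\qquad(n\ge2).\]
By Lemmas~\ref{lem:P} and~\ref{lem:lower}, $g\mapsto g_n$ is an injective homomorphism $K\to P_n$. We apply it to $x,y,z$, and in addition we set $z_1=t^2$. Finally let $N_1=\langle z\rangle(K\times K)$ and $N_{m+1}=N_m\times N_m$.

\begin{thm}\label{thm:lcs}
The factors $\gamma_n/\gamma_{n+1}$ are elementary abelian $2$-groups, and $x_2,y_2,z_1$ is a basis of $\gamma_2/\gamma_3$. For $m\ge1$ and $0\le j<2^m$:
\begin{enumerate}
\item $\gamma_{2^m+1}=N_m$.
\item If $n=2^m+1+j$, a basis of $\gamma_n/\gamma_{n+1}$ consists of $x_n$ and $y_n$, together with $z_{n-2^{m-1}}$ when $j<2^{m-1}$.
\item With $r=2$ for $\gr$ and $r=3$ for $\grt$,
\[\rank(\gamma_n/\gamma_{n+1})=\begin{cases}
r+1&\text{if }n=1,\\
r&\text{if }n=2,\\
r&\text{if }n=2^m+1+j\text{ and }j<2^{m-1},\\
r-1&\text{if }n=2^m+1+j\text{ and }j\ge2^{m-1}.
\end{cases}\]
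\end{enumerate}
\end{thm}
\begin{proof}
Part~(1) is immediate from Proposition~\ref{prop:rec}. By~\eqref{eq:deg2} and Lemma~\ref{lem:basic}, $\gamma_2/\gamma_3$ is elementary abelian of rank $r$. It is generated by the $r$ elements $x,y,t^2$, which are therefore a basis. In particular $x,y$ is a basis of $P_2/P_3$, and $t^2\notin K$, so the involution $z$ is not in $U_3$.

For $n\ge2$, the maps $u\mapsto(u,1)$ and $u\mapsto(u,u)$ induce isomorphisms from $P_n/P_{n+1}$ onto $U_{2n-1}/U_{2n}$ and $U_{2n}/U_{2n+1}$. Taking $n=2$, we find the basis $x_3,y_3,z_2$ of $\gamma_3/\gamma_4$ and the basis $x_4,y_4$ of $\gamma_4/\gamma_5$. This is~(2) for $m=1$. For $n\ge3$ the same maps carry the basis stated for $(m,j)$ to those stated for $(m+1,2j)$ and $(m+1,2j+1)$. This proves~(2), and~(3) follows.
\end{proof}

\section{The Dimension Series}\label{sec:dim}
\begin{lem}\label{lem:sq}
For all $n\ge2$ we have $y_n^2=z_n^2=1$ and $x_n^2z_n\in\gamma_{2n}$. In particular $z_n\in D_{2n}$.
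\end{lem}
\begin{proof}
Both $y=(\tilde b,\tilde b)$ and $z$ are involutions. By~\eqref{eq:comm}, $x=(u^{-1},u)$ with $u\in tA$, and then $u^2\in t^2K$. So $w=x^2z=(u^{-2}t^2,u^2t^2)$ lies in $K\times K$. The product of its coordinates is $[u^{-2},t^2]\in P_3$, whence $w\in U_4=\gamma_4$. If $w_n\in\gamma_{2n}$, then $w_{2n-1}\in\gamma_{4n-1}$ and $w_{2n}\in\gamma_{4n}$ by Lemma~\ref{lem:lower}. So $x_n^2z_n=w_n\in\gamma_{2n}$ for all $n\ge2$.
\end{proof}

\begin{thm}\label{thm:dim}
\begin{enumerate}
\item $D_{2^m+1}=N_m$ for all $m\ge1$.
\item For $n\ge2$, a basis of $D_n/D_{n+1}$ consists of $x_n$ and $y_n$, together with $z_{n/2}$ when $n$ is even.
\item With $r=2$ for $\gr$ and $r=3$ for $\grt$,
\[\rank(D_n/D_{n+1})=\begin{cases}
r+1&\text{if }n=1,\\
r&\text{if }n\text{ is even},\\
r-1&\text{if }n>1\text{ is odd}.
\end{cases}\]
\end{enumerate}
\end{thm}
\begin{proof}
We have $D_2=\gamma_2$ by Lemma~\ref{lem:basic}. Say that an element of the basis of $\gamma_n/\gamma_{n+1}$ in Theorem~\ref{thm:lcs} has \emph{degree} $n$. Give $x_n,y_n$ the \emph{weight} $n$ and $z_n$ the weight $2n$, and view each of these elements in the component of $\Lie$ indexed by its weight. Degree and weight differ only for the $z_n$ with $n\ge2$. If $2^{m-1}<n\le2^m$, then $z_n$ has degree $n+2^{m-1}$, so
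\begin{equation}\label{eq:dw}
2^m<\text{degree of }z_n<\text{weight of }z_n\le2^{m+1}.
\end{equation}

We first show that $\Lie_1$ and the $x_n,y_n,z_n$ span $\Lie$. Let $S$ be their span, and let $M=\bigoplus_n\gamma_nD_{n+1}/D_{n+1}$, a Lie subalgebra of $\Lie$. By Theorem~\ref{thm:lcs} and~\eqref{eq:dw}, $M$ is spanned by $\Lie_1$, $z_1$ and the $x_n,y_n$. By Lemma~\ref{lem:sq}, $S$ is therefore spanned by $M$ and the $x_n^{[2]}$. Recall the identities
\[[\xi^{[2]},\eta]=[\xi,[\xi,\eta]],\qquad(\xi+\eta)^{[2]}=\xi^{[2]}+\eta^{[2]}+[\xi,\eta].\]
The first gives $[S,M]\subseteq M$, and then $[S,S]\subseteq M$. The generators of $G$ and the $y_n,z_n$ are involutions, and $x_n^{[2]}\in S$. So the second identity shows that $S$ is closed under squaring. Thus $S$ is a restricted subalgebra containing $\Lie_1$, and $S=\Lie$.

Now fix $m\ge1$. By~\eqref{eq:dw}, an element of our list has weight greater than $2^m$ if and only if it has degree greater than $2^m$, and in that case it lies in $N_m$. Hence $D_{2^m+1}\le N_mD_k$ for every $k$. As $G/N_m$ is a finite $2$-group, $D_k\le N_m$ for large $k$. So $D_{2^m+1}\le N_m=\gamma_{2^m+1}\le D_{2^m+1}$, which proves~(1).

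The elements of weight at most $2^m$ are those of degree at most $2^m$. By Theorem~\ref{thm:lcs} their number is $\log_2[\gamma_2:N_m]=\log_2[D_2:D_{2^m+1}]$. They span $\Lie_2\oplus\dots\oplus\Lie_{2^m}$, so they are a basis of it. This proves~(2) and~(3).
\end{proof}

By Lemma~\ref{lem:sq}, one may replace $z_n$ by $x_n^2$, for $n\ge2$, in both theorems. The elements $x_n,y_n,x_n^2$ with $n=2^m+1+j$ are those called $x_m^j,y_m^j,z_m^j$ in~\cite{BG}, and $K$ and $N_m$ are the subgroups of the same names there. We have thus obtained all parts of~\cite[Theorems~6.4, 6.6, 7.4 and~7.6]{BG}.

\subsection{The Lie algebra structures}
The brackets in $L=\bigoplus\gamma_n/\gamma_{n+1}$ can be read off in the same way. For $u\in P_n$ with $n\ge2$ and $g=(g',g'')\in B$, Proposition~\ref{prop:rec} and its proof give
\begin{gather*}
[(u,1),a]=(u,u),\qquad[(u,u),g]=([u,g'g''],1),\\
[(u,1),g]=[(u,u),a]=[z,a]=[z,g]=0.
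\end{gather*}
In degree two, $[[a,g],a]=[[a,g],g]=[a,g]^2$. The bracket $[[a,g],h]$ is symmetric in $g,h\in B$, and equals $(1,[u,s])$ when $[a,g]=(u^{-1},u)$ and $h=(1,s)$. These rules determine the action of the generators on $L$, that is, its Cayley graph in the sense of~\cite{BG}. They also determine $\Lie$: the subalgebra $M$ is the quotient of $L$ by the span of the $z_n$ with $n\ge2$, and the squares are computed in the proof of Lemma~\ref{lem:sq}.

\section{Other Fractal Groups}\label{sec:other}
Theorems~\ref{thm:lcs} and~\ref{thm:dim} hold for every $r\ge2$ in the following family, due to \v Suni\'c~\cite{Su}; upper bounds for the width in this family appear in~\cite{KT}. Let $B$ be an elementary abelian $2$-group of rank $r$ with an automorphism $\rho$. Let $\omega\colon B\to\langle a\rangle$ be an epimorphism whose kernel contains no non-trivial $\rho$-invariant subgroup. Let $B$ act on $\Sigma^*$ by $g=(\omega(g),\rho(g))$, and put $G=\langle a,B\rangle$.

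Take $A=\rho(\ker\omega)$ and $e\in\ker\omega\setminus A$; then Lemma~\ref{lem:basic}(1) holds. An element $g\in B$ is odd on level $k+2$ exactly when $\omega\rho^k(g)\ne1$, so the signs again show that $G/\gamma_2$ has rank $r+1$. Choose a basis of $A$ with just one element outside $\ker\omega$. Its commutators with $a$ are an element $x$ as above and $r-2$ involutions, which take the place of $y$. The proofs are otherwise unchanged.

\section{Profinite Groups of Finite Width}\label{sec:prof}
We return to $G=\gr$ or $\grt$, and write $\widehat G$ for its profinite completion. Two profinite groups are \emph{commensurable} if they have isomorphic open subgroups.

\begin{thm}\label{thm:prof}
$\widehat G$ is a just-infinite pro-$2$ group whose lower central and dimension factors are those of $G$. It is not solvable, not $p$-adic analytic, and not commensurable with a positive part of a loop group or with the Nottingham group. Hence Conjecture~\ref{conj} is false, for either notion of width.
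\end{thm}

The proof uses the following lemma. The double commutator in its second part is a standard device; see~\cite[Theorem~4]{Gr00}.

\begin{lem}\label{lem:normal}
\begin{enumerate}
\item Every $\gamma_n$ contains some $\stab_G(k)$.
\item Every non-trivial subgroup $N\le\aut(\Sigma^*)$ normalized by $G$ contains some $\gamma_n$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:basic}, $\stab_G(r+2)\le\gamma_2\cap(\gamma_2\times\gamma_2)$, which is $\gamma_3$ by~\eqref{eq:deg2}. Since $\stab_G(k+1)\le\stab_G(k)\times\stab_G(k)$, it follows that $\stab_G(r+1+m)\le N_m$ for all $m\ge1$. This proves~(1).

In $\grt$ we have $x=(t^{-1},t)$. In $\gr$ we have $x=(ca,ac)$ and $(ac)^2=(t^{-1},t)$. In both cases $x^8=1$, and also $y^2=1$. The group $K$ has finite index in $G$, so it is finitely generated, and it is generated by conjugates of $x,y$. Therefore $G/[K,K]$ is a finite $2$-group, and
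\begin{equation}\label{eq:K}
\gamma_\ell\le[K,K]\quad\text{for some }\ell\ge3.
\end{equation}

Let $g\in N$ move a vertex $\sigma$ of level $m$. For $h\in K$, let $\sigma*h$ act as $h$ below $\sigma$ and trivially elsewhere; it lies in $G$ because $K\times K\le K$. For $h,h'\in K$, the element $g(\sigma*h)g^{-1}$ is supported below $g\sigma$, so
\[\sigma*[h,h']=[[\sigma*h,g],\sigma*h']\in N.\]
Thus $\sigma*\gamma_\ell\le N$. As $G$ is transitive on level $m$, the group $N$ contains the product of $2^m$ copies of $\gamma_\ell$, which is $\gamma_{2^m(\ell-1)+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prof}]
By Theorem~\ref{thm:lcs}, $G$ is infinite and each $G/\gamma_n$ is a finite $2$-group. Lemma~\ref{lem:normal} shows that the finite-index normal subgroups, the $\gamma_n$ and the $\stab_G(k)$ all define the same topology on $G$. So $\widehat G=\varprojlim G/\gamma_n$ is a pro-$2$ group with the same lower central and dimension factors as $G$, and it is the closure of $G$ in $\aut(\Sigma^*)$. By Lemma~\ref{lem:normal}(2), its non-trivial closed normal subgroups are open. Hence it is just-infinite.

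Each $\gamma_n$ contains a copy of $K$, by the map $g\mapsto g_n$. By~\eqref{eq:K} so does $[K,K]$, so neither $K$ nor $\widehat G$ is solvable. Any open subgroup $H$ of $\widehat G$ contains the closure of some $\gamma_n$ with $n\ge3$. By Proposition~\ref{prop:rec}, $H$ then has open subgroups $H_1\times\dots\times H_k$ with all $H_i$ non-abelian and $k$ arbitrarily large.

It follows that $H$ is not linear over any field (compare~\cite{Ab}). Indeed, in an algebra of $q\times q$ matrices the centralizers of $H_1\cdots H_i$ would form a strictly decreasing chain of subspaces, forcing $k\le q^2$. Loop groups are linear over fields of Laurent series, and $p$-adic analytic pro-$p$ groups are linear over $\mathbb Q_p$~\cite{DDMS}. So both are excluded.

The Nottingham group consists of the power series $X+\cdots$ over a finite field of characteristic $p$, under substitution. Let $f=X+\alpha X^{i+1}+\cdots$ and $g=X+\beta X^{j+1}+\cdots$, with $\alpha\beta\ne0$, be elements of \emph{depths} $i$ and $j$. The coefficient of $X^{i+j+1}$ in $f\circ g-g\circ f$ is $(i-j)\alpha\beta$, so commuting non-trivial elements have depths congruent modulo $p$. In a direct product of two non-trivial groups, any two non-trivial elements are joined by a chain of non-trivial elements, each commuting with the next. Such a subgroup therefore has all its depths in one class modulo $p$. An open subgroup has elements of every large depth, so it is not such a product. Hence $H$ is not isomorphic to an open subgroup of the Nottingham group.
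\end{proof}

\end{document}
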